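\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll,bbm,bm,proof,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\MLLP}{{\sf MLLP}}
\newcommand{\Rel}{{\sf Rel}}
\newcommand{\Ex}{{\sf Ex}}
\newcommand{\Tr}{{\sf Tr}}
\newcommand{\mpt}{{\sf mp}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Mean}[1]{\llbracket #1\rrbracket}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bU}{\bm{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{On Focusing in the Geometry of Interaction\\ for Polarized Linear Logic}
\author{Claude}
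\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamano and Scott showed that focusing in multiplicative polarized linear
logic, \MLLP, is characterized by the preservation of multipoints under their
two execution formulas. We give a short proof of this theorem and of its
converse. It rests on one observation about each layer of their semantics.
\begin{enumerate}[(i)]
\item The lower execution formula is zero for a nonfocused proof. For a
focused proof it is a pair of opposite maps, each computed without a trace.
\item The upper execution formula of a focused proof factors so that the
multipoint of the focus never enters a feedback loop.
\end{enumerate}
Neither uniformity of the trace nor cut-elimination is used. The theorem
therefore holds under fewer axioms, and the converse needs only one model,
which may be arbitrary.
\end{abstract}

\tableofcontents

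\section{Introduction}

Andreoli's work on proof search \cite{And} divided the connectives of linear
logic \cite{Gi87} into positive and negative ones. The polarized logics of
Girard \cite{Gi91} and Laurent \cite{Lau} build this division into the syntax.
Separately, Girard's Geometry of Interaction (GoI) \cite{Gi89} describes
cut-elimination by an execution formula, which Abramsky, Haghverdi and Scott
\cite{AHS,HagS} expressed as a trace in the sense of Joyal, Street and Verity
\cite{JSV}.

Hamano and Scott \cite{HS} joined these two subjects by means of
\emph{multipoints}, a notion going back to Hamano and Takemura \cite{HT}. They
interpret an \MLLP{} proof in two layers, one over a reflexive object $U$ and
one over an object $1$ of points. Their main theorem \cite[\S3.5]{HS} states
that executing a focused proof carries the multipoint of its positive formula
to the multipoints of its negative formulas, in the way prescribed by the
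lower layer. A converse shows that this property detects positivity.

The only earlier proof we know is theirs. It extends the lifting axiom and the
uniformity of trace (cf.\ \cite{Has}) from points to multipoints, strengthens
the latter, and applies it to carry a commuting square through the trace of a
cut. Their converse uses cut-elimination, the invariance of execution under
it, and a case analysis of cut-free proofs in the category of relations.

Our proof needs none of these results, because the relevant wires have no
feedback. We split the execution of a focused proof into an acyclic part,
which receives the multipoint, and a remainder, which contains all the loops
and receives nothing from the acyclic part. When the other inputs are set to
zero, the remainder becomes a morphism precomposed with a zero morphism. It is
then zero, whatever its loops do.

The shape of this factorization is not new. It is that of the semilocalizable
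operations of quantum theory \cite{BGNP,ESW}, and of the vacuously guarded
morphisms of Goncharov and Schr\"oder \cite[\S3]{GS}, who use it to describe
traces that create no cycles. From \cite{HS} we keep the induction on proofs
and the use of the lifting square at a $\dn$-rule. Composition of pairs of
opposite maps by yanking appears in \cite[\S4.3]{HS}, and Hamano \cite{Ham}
computes executions with zero morphisms and yanking in the additive setting.
What we add is that focused proofs have this factorization, and that it
suffices for the theorem.

\begin{itemize}
\item Sections \ref{s:logic} and \ref{s:goi} recall the definitions of
\cite{HS}. No result of that paper is assumed.
\item Section \ref{s:proof} contains the proof: three short lemmas, then the
theorem and its converse.
\item The Appendix discusses a convention on dual formulas that the statement
of the theorem requires.
\end{itemize}

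\section{Polarized Multiplicative Linear Logic \MLLP}\label{s:logic}

\begin{defn}[\MLLP]
Positive and negative formulas are generated by
\[
P::=X\mid P\otimes P\mid \dn N,\qquad N::=X^\perp\mid N\parr N\mid \up P .
\]
Negation exchanges $X$ with $X^\perp$, $\otimes$ with $\parr$, and the
\emph{shift} $\dn$ with the shift $\up$. The letters $P,Q,R$ denote positive
formulas, and $\cM,\cN$ denote possibly empty sequences of negative formulas.
Sequents are taken up to exchange. In the rules, $\Gamma$ has at most one
positive formula.
\[
\infer[\text{Axiom}]{\vdash P,P^\perp}{}\qquad
\infer[\otimes]{\vdash P\otimes Q,\cM,\cN}{\vdash P,\cM&\vdash Q,\cN}\qquad
\infer[\parr]{\vdash\Gamma,N\parr M}{\vdash\Gamma,N,M}
\]
\[
\infer[\up]{\vdash\up P,\cN}{\vdash P,\cN}\qquad
\infer[\dn]{\vdash\dn N,\cM}{\vdash N,\cM}\qquad
\infer[\text{Cut}]{\vdash\Gamma,\cN}{\vdash\Gamma,R^\perp&\vdash R,\cN}
\]
\end{defn}

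We omit the units, to which \cite{HS} assigns neither rules nor multipoints.
Every conclusion above has at most one positive formula. A proof is
\emph{focused} if its conclusion has one, and \emph{nonfocused} otherwise. We
write $\vdash[\Delta],\Gamma$ to record the list $\Delta$ of the pairs
$R,R^\perp$ cut in a proof of $\vdash\Gamma$.

\section{Polarized GoI}\label{s:goi}

\noindent{\bf Notation:} An object also denotes its identity. We suppress
associativity and unit isomorphisms, and permutations of tensor factors that
are determined by the names of the wires. We use the standard fact that two
expressions in a traced symmetric monoidal category are equal when their
string diagrams are isomorphic \cite{JSV}, \cite[\S5]{Sel}.

For $f:X\otimes Z\to Y\otimes Z$ and $g:Z\otimes X'\to Z\otimes Y'$, the
\emph{plugging} $f\bowtie g:X\otimes X'\to Y\otimes Y'$ is the trace of
$f\otimes g$ that feeds the $Z$-output of each into the $Z$-input of the
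other. If $g$ consists of two separate maps $e:Z\to Y'$ and $d:X'\to Z$, then
yanking gives
\begin{equation}\label{yank}
f\bowtie g=(Y\otimes e)\circ f\circ(X\otimes d).
\end{equation}

\subsection{Polarized GoI situations}

We list only the part of a polarized GoI situation that is needed.

\begin{defn}[Model]\label{d:model}
A \emph{model} is a traced symmetric monoidal category with unit $I$ and
symmetry $s$, having zero morphisms $0_{X,Y}$ (absorbing for composition),
objects $U$ and $1$, and morphisms
\[
j:U\otimes U\rightleftarrows U:k,\quad
\alpha:1\rightleftarrows U:\alpha^*,\quad
\ii:1\otimes1\rightleftarrows1:\rr,\quad
\ii_\alpha:U\otimes1\rightleftarrows U:\rr_\alpha,
\]
such that
\[
\begin{array}{llll}
\text{(A1)}& k\circ j=\Id_{U\otimes U},\qquad&
\text{(A2)}& \alpha^*\circ\alpha=\Id_1,\\[2pt]
\text{(A3)}& \ii_\alpha\circ(\alpha\otimes1)=\alpha\circ\ii,\qquad&
\text{(A4)}& \Id_1\otimes0_{I,I}=\Id_1 .
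\end{array}
\]
\end{defn}

Write $o_X=0_{I,X}$. We constantly use two facts:
\begin{equation}\label{zero}
f\circ o_X=o_Y\ \text{ for all }f:X\to Y;\qquad
\text{a tensor of zero morphisms is zero.}
\end{equation}
For the second, each zero morphism factors through $z=0_{I,I}$, so a tensor of
two of them factors through $z\otimes z=z\circ z=z$.

Every polarized GoI situation \cite[\S3.1]{HS} is a model. Indeed (A1), (A2)
and (A3) are contained in its Axioms 2, 7 and 6. Its Axiom 9 gives
$\Id_1=\ii\circ(1\otimes0_{1,1})\circ\rr$, and by (\ref{zero}) the right side
is unchanged by tensoring with $0_{I,I}$. This gives (A4).

\begin{exam}[The model \Rel]
Take sets and relations, with disjoint union as tensor and empty relations as
zeros. Let $U=\mathbb N$, let $1$ be a singleton, and let $\alpha$ pick a
number $n_\alpha$. Let $j$ be $n\mapsto2n$ on the first summand and
$n\mapsto2n+1$ on the second. Let $\ii$ be the codiagonal and
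$\ii_\alpha=[\Id,\alpha]$. The relations $k,\alpha^*,\rr,\rr_\alpha$ are the
converses of $j,\alpha,\ii,\ii_\alpha$.
\end{exam}

\subsection{Multipoints}

A formula $A$ has one \emph{wire} for each occurrence of a literal or a shift.
A wire is \emph{outer} if it is not within the argument of a shift. Every
formula has an outer wire. Let $A^\sharp$ have one factor $U$ for each outer
wire, and $A^\flat$ one for each other wire. Let $\one_A$ have one factor $1$
for each outer wire. Put $\bU_A=A^\sharp\otimes A^\flat$ and $U_A=U$, and let
$a_A:\one_A\to A^\sharp$ be $\alpha$ on every outer wire. We identify the
wires of $A$ and $A^\perp$ by De Morgan duality.

The \emph{folding} $J_A:\bU_A\to U_A$ follows the syntax tree. It is the
identity on literals, and
\[
J_{A\otimes B}=J_{A\parr B}=j\circ(J_A\otimes J_B),\qquad
J_{\dn A}=J_{\up A}=j\circ(U\otimes J_A).
\]
Define $K_A:U_A\to\bU_A$ dually from $k$. We use only the following properties
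(see the Appendix):
\begin{equation}\label{fold}
K_A\circ J_A=\Id,\qquad J_{A^\perp}=J_A,\qquad K_{A^\perp}=K_A .
\end{equation}

\begin{defn}[Multipoint of a formula]
$\mpt(A)=J_A\circ(a_A\otimes o_{A^\flat}):\one_A\to U_A$.
\end{defn}

All these notations extend to sequences of formulas by taking tensor products.

\subsection{The interpretation of proofs}

\begin{defn}[The two layers]\label{d:int}
A proof $\pi$ of $\vdash[\Delta],\Gamma$ has an \emph{unfolded} interpretation
$\Mean\pi^\dagger$, an endomorphism of $\bU_{\Delta,\Gamma}$, and a
\emph{lower} interpretation $f_\pi$, an endomorphism of
$\one_{\Delta,\Gamma}$. Let $\pi',\pi''$ be the proofs of the premises of the
last rule. Write
$f{\setminus}A=(0_{\one_A,I}\otimes\Id)\circ f\circ(o_{\one_A}\otimes\Id)$.
\begin{enumerate}
\item (\emph{Axiom}) Both are the symmetry exchanging $P$ and $P^\perp$.
\item (\emph{Cut and linear connectives}) For Cut and $\otimes$, both are the
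tensor product of the interpretations of the premises. For $\parr$, both are
unchanged.
\item (\emph{Shift $\up$}) $\Mean\pi^\dagger=\Mean{\pi'}^\dagger\otimes0_{U,U}$
and $f_\pi=(f_{\pi'}{\setminus}P)\otimes0_{1,1}$.
\item (\emph{Shift $\dn$}) Let $\one_\cM=1^m$. Let
$\ii_\cM:\cM^\sharp\otimes1^m\rightleftarrows\cM^\sharp:\rr_\cM$ and
$\ii^m:1^m\otimes1^m\rightleftarrows1^m:\rr^m$ be the wirewise tensor powers
of $\ii_\alpha,\rr_\alpha$ and $\ii,\rr$. Let $g_m:1^m\to1$ and $h_m:1\to1^m$
be the iterates of $\ii$ and $\rr$ (identities if $m=1$; we take zeros if
$m=0$). Then
\begin{align*}
\Mean\pi^\dagger&=(\ii_\cM\otimes\Id)\circ
 \big(h_m\alpha^*\otimes\Mean{\pi'}^\dagger\otimes\alpha g_m\big)
 \circ(\rr_\cM\otimes\Id),\\
f_\pi&=(\ii^m\otimes\Id)\circ
 \big(h_m\otimes(f_{\pi'}{\setminus}N)\otimes g_m\big)
 \circ(\rr^m\otimes\Id).
\end{align*}
In both lines the new wire $\dn$ is the input of the left factor and the
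output of the right factor. The map $\rr_\cM$ (resp.\ $\rr^m$) sends its first
output to the premise and its second to $g_m$. The map $\ii_\cM$ (resp.\
$\ii^m$) takes its first input from the premise and its second from $h_m$.
\end{enumerate}
The \emph{upper} interpretation $\Mean\pi$, an endomorphism of
$U_{\Delta,\Gamma}$, is $s_{U,U}$ for an axiom,
$\Mean{\pi'}\otimes\Mean{\pi''}$ for a cut, and
$J_{\Delta,\Gamma}\circ\Mean\pi^\dagger\circ K_{\Delta,\Gamma}$ for every
other last rule.
\end{defn}

\begin{defn}[Execution formulas]
Let $\sigma$, $\sigma^\dagger$ and $\sigma_*$ be the symmetries of $U_\Delta$,
$\bU_\Delta$ and $\one_\Delta$ that exchange the two formulas of each cut. Let
$\Ex(x,\tau)$ be the trace of $(\Id\otimes\tau)\circ x$ over the wires of
$\Delta$. We abbreviate
\[
G_\pi=\Ex(\Mean\pi,\sigma),\qquad
E_\pi=\Ex(\Mean\pi^\dagger,\sigma^\dagger),\qquad
F_\pi=\Ex(f_\pi,\sigma_*).
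\]
\end{defn}

No clause of Definition \ref{d:int} for $\Mean\pi^\dagger$ or $f_\pi$ acts on
the wires of an earlier cut. By naturality, superposing and vanishing, the
trace over those wires therefore commutes with each clause. So \emph{$E_\pi$
and $F_\pi$ obey clauses 1--4 with $\Delta$ deleted, except that a cut is
interpreted by plugging along the cut formula}. Likewise
$G_\pi=G_{\pi'}\bowtie G_{\pi''}$ for a cut.

\section{Focusing without Uniformity}\label{s:proof}

Throughout this section we work in an arbitrary model.

\subsection{Execution commutes with folding}

\begin{lem}[Unfolding]\label{l:unfold}
If $\pi$ proves $\vdash[\Delta],\Gamma$, then
$G_\pi\circ J_\Gamma=J_\Gamma\circ E_\pi$.
\end{lem}

\begin{proof}
By (\ref{fold}) it suffices to show, by induction, that either
(a) $G_\pi=J_\Gamma E_\pi K_\Gamma$, or (b) $\Gamma=P,P^\perp$ and both
$G_\pi$ and $E_\pi$ are the symmetry. An axiom satisfies (b). If the last rule
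introduces a connective, then (a) holds: we have
$\sigma J_\Delta=J_\Delta\sigma^\dagger$, and $J_\Delta$ slides around the
trace to cancel $K_\Delta$. Now let $\pi$ end in a cut. Plugging with a
symmetry changes nothing, by (\ref{yank}). So if one premise satisfies (b),
then $\pi$ inherits the alternative of the other. If both satisfy (a), then
$K_RJ_R$ cancels in each direction across the cut, giving (a).
\end{proof}

\subsection{The lower layer has a closed form}

\begin{lem}[Lower execution]\label{l:lower}
If $\pi$ is nonfocused, then $F_\pi=0$. If $\pi$ proves
$\vdash[\Delta],P,\cN$, then $F_\pi=e_\pi\otimes d_\pi$ for two separate maps
$e_\pi:\one_P\to\one_\cN$ and $d_\pi:\one_\cN\to\one_P$. According to the last
rule, $e_\pi$ is given by
\[
\begin{array}{c|c|c|c|c}
\text{\rm Axiom}&\parr&\otimes&\dn&\text{\rm Cut}\\ \hline
\rule{0pt}{2.6ex}\Id&e_{\pi'}&e_{\pi'}\otimes e_{\pi''}&
\ii^m\circ(o_{1^m}\otimes h_m)&(\one_{\cN'}\otimes e_{\pi''})\circ e_{\pi'}
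\end{array}
\]
where the premises of the cut are $\vdash P,\cN',R^\perp$ and
$\vdash R,\cN''$.
\end{lem}

\begin{proof}
By induction on $\pi$. The axiom and the linear connectives are immediate.

\smallskip\noindent 1. (\emph{Shift $\up$}) The premise is focused, so
$F_{\pi'}{\setminus}P=(e_{\pi'}\circ o)\otimes(0\circ d_{\pi'})$. Hence
$F_\pi$ is a tensor of zeros.

\smallskip\noindent 2. (\emph{Shift $\dn$}) The premise is nonfocused, so
$F_{\pi'}{\setminus}N=0=0_{1^m,I}\otimes o_{1^m}$. Clause 4 then separates
into the stated $e_\pi$ and $d_\pi=(0_{1^m,I}\otimes g_m)\circ\rr^m$.

\smallskip\noindent 3. (\emph{Cut}) Let the premises be $\vdash\Gamma,R^\perp$
and $\vdash R,\cN''$. The second is focused, so (\ref{yank}) gives
\[
F_\pi=(\one_\Gamma\otimes e_{\pi''})\circ F_{\pi'}\circ
(\one_\Gamma\otimes d_{\pi''}).
\]
If $\pi$ is nonfocused, so is $\pi'$, and this is zero. Otherwise
$F_{\pi'}=e_{\pi'}\otimes d_{\pi'}$, which gives the stated $e_\pi$ and
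$d_\pi=d_{\pi'}\circ(\one_{\cN'}\otimes d_{\pi''})$.
\end{proof}

\subsection{The upper layer is one-way}

Let $\pi$ prove $\vdash[\Delta],P,\cN$. Put $V=P^\flat\otimes\bU_\cN$ and
$V'=\cN^\flat\otimes\bU_P$, so that
$E_\pi:P^\sharp\otimes V\to\cN^\sharp\otimes V'$.

\begin{lem}[One-way factorization]\label{l:upper}
There are an object $W$ and morphisms $\psi:V\to W\otimes V'$ and
$\varphi:P^\sharp\otimes W\to\cN^\sharp$ such that
\[
E_\pi=(\varphi\otimes V')\circ(P^\sharp\otimes\psi)
\qquad\text{and}\qquad
\varphi\circ(a_P\otimes o_W)=a_\cN\circ e_\pi .
\]
\end{lem}

\begin{proof}
By induction on the focused proof $\pi$, whose last rule cannot be $\up$.
Primes mark the data of the premises.

\smallskip\noindent 1. (\emph{Axiom}) Take $W=I$ and $\varphi=\Id$, and let
$\psi$ consist of the remaining wires of the symmetry. The second equation
holds by (A4).

\smallskip\noindent 2. (\emph{Linear connectives}) For $\parr$, keep the data
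of the premise. For $\otimes$, tensor the data of the two premises.

\smallskip\noindent 3. (\emph{Shift $\dn$}) Here $\cN=\cM$, $P^\sharp=U$ and
$a_P=\alpha$. Clause 4 is already a factorization, with
\[
W=\cM^\sharp,\qquad
\psi=(E_{\pi'}\otimes\alpha g_m)\circ(\rr_\cM\otimes\Id),\qquad
\varphi=\ii_\cM\circ(\cM^\sharp\otimes h_m\alpha^*).
\]
Using (A2), then $o_{\cM^\sharp}=a_\cM\circ o_{1^m}$, then (A3) on each wire,
we get
\[
\varphi\circ(\alpha\otimes o_W)
=\ii_\cM\circ(o_{\cM^\sharp}\otimes h_m)
=\ii_\cM\circ(a_\cM\otimes1^m)\circ(o_{1^m}\otimes h_m)
=a_\cM\circ e_\pi .
\]

\noindent 4. (\emph{Cut}) The premises $\vdash P,\cN',R^\perp$ and
$\vdash R,\cN''$ are both focused. Plugging their factorizations creates three
connections: $R^\sharp$ from $\varphi'$ to $\varphi''$, $R^\flat$ from $\psi'$
to $\psi''$, and $\bU_R$ from $\psi''$ to $\psi'$. Thus $E_\pi$ has the
following string diagram. The wires of $V$ and $V'$, all attached to the
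bottom row, are not drawn.
\[
\xymatrix@C=3.5pc@R=1.6pc{
 & {\cN'}^\sharp & & \\
P^\sharp\ar[r] & *+[F]{\varphi'}\ar[u]\ar[r]^{R^\sharp}
 & *+[F]{\varphi''}\ar[r] & {\cN''}^\sharp\\
 & *+[F]{\psi'}\ar[u]^{W'}\ar@<.6ex>[r]^{R^\flat}
 & *+[F]{\psi''}\ar[u]_{W''}\ar@<.6ex>[l]^{\bU_R} &
}
\]
No wire runs from a $\varphi$ to a $\psi$. So we may take $W=W'\otimes W''$,
let $\psi$ be the bottom row (the trace of $\psi'\otimes\psi''$ over
$R^\flat\otimes\bU_R$), and let
$\varphi=({\cN'}^\sharp\otimes\varphi'')\circ(\varphi'\otimes W'')$. The
induction hypothesis, applied to $\varphi'$ and then to $\varphi''$, gives
\[
\varphi\circ(a_P\otimes o_W)
=\big(a_{\cN'}\otimes\varphi''(a_R\otimes o_{W''})\big)\circ e_{\pi'}
=(a_{\cN'}\otimes a_{\cN''}e_{\pi''})\circ e_{\pi'}
=a_\cN\circ e_\pi .\qedhere
\]
\end{proof}

\subsection{The execution formulas characterize focusing}

Let $\Theta$ be part of a sequent. In either layer, the quasi-injection
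$\iota_\Theta$ is the identity on the factors of $\Theta$, tensored with $o$
on the others. The quasi-projection $\rho_\Theta$ is defined dually. As in
\cite{HS}, the \emph{restriction} of $f$ to $\Theta$ is $f\iota_\Theta$, and
$f$ \emph{ranges over} $\Theta$ if $\iota_\Theta\rho_\Theta f=f$. For a proof
$\pi$ of $\vdash[\Delta],\cN,A$, consider the square
\begin{equation}\label{square}
\vcenter{\xymatrix@C=7pc@R=2.4pc{
U_{\cN,A}\ar[r]^{\Ex(\Mean\pi,\sigma)} & U_{\cN,A}\\
\one_A\ar[u]^{\iota_A\circ\mpt(A)}
\ar[r]_{\rho_\cN\circ\Ex(f_\pi,\sigma_*)\circ\iota_A}
& \one_\cN\ar[u]_{\iota_\cN\circ\mpt(\cN)}
}}
\end{equation}

\begin{thm}[Focusing preserves multipoints; Hamano--Scott]\label{t:main}
Let $\pi$ be an \MLLP{} proof of $\vdash[\Delta],\cN,P$ with $P$ positive. In
every model, and so in every polarized GoI situation, the restriction of
$\Ex(f_\pi,\sigma_*)$ to $\one_P$ ranges over $\one_\cN$, and the square
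{\rm(\ref{square})} commutes for $A=P$. Its bottom arrow is $e_\pi$.
\end{thm}

\begin{proof}
By Lemma \ref{l:lower},
$F_\pi\iota_P=e_\pi\otimes(d_\pi\circ o)=\iota_\cN e_\pi$. Also
$\rho_\cN\iota_\cN e_\pi=e_\pi\otimes0_{I,I}=e_\pi$ by (A4). This proves the
first and last assertions. For the square, put $J=J_{\cN,P}$. Then
\begin{align*}
G_\pi\circ\iota_P\circ\mpt(P)
&=G_\pi\circ J\circ(a_P\otimes o_V)&&\text{by (\ref{zero})}\\
&=J\circ(\varphi\otimes V')\circ(a_P\otimes\psi o_V)
 &&\text{by Lemmas \ref{l:unfold} and \ref{l:upper}}\\
&=J\circ\big(\varphi(a_P\otimes o_W)\otimes o_{V'}\big)
 &&\text{as }\psi o_V=o_W\otimes o_{V'}\\
&=J\circ(a_\cN e_\pi\otimes o_{V'})&&\text{by Lemma \ref{l:upper}}\\
&=\iota_\cN\circ\mpt(\cN)\circ e_\pi&&\text{by (\ref{zero}).}\qedhere
\end{align*}
\end{proof}

\begin{exam}[A single box in \Rel]
Let $\pi$ be a cut-free proof of
$\vdash\dn\up(X\otimes Y),\,X^\perp\parr Y^\perp$ (cf.\ \cite[\S3.5]{HS}).
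Then $e_\pi=h_2$. So execution relates the point $2n_\alpha$ of the positive
formula to exactly the points $2n_\alpha$ and $2n_\alpha+1$ of the negative
one.
\end{exam}

The square commutes \emph{nontrivially} if it commutes and its diagonal is not
zero. The converse in \cite{HS} assumes that this happens in all models and
that $A$ contains a shift. Part (i) below assumes less.

\begin{prop}[Converse]\label{p:converse}
Let $\pi$ prove $\vdash[\Delta],\cN,A$, where $\cN$ consists of negative
formulas.
\begin{enumerate}[\rm(i)]
\item If {\rm(\ref{square})} commutes nontrivially in some model, then $A$ is
positive.
\item If $A$ is positive and $\cN$ is nonempty, then {\rm(\ref{square})}
commutes nontrivially in \Rel.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $A$ is negative, then $F_\pi=0$ by Lemma \ref{l:lower}, so the path
through the bottom arrow is zero.

(ii) In \Rel, $\ii^m\circ(o\otimes h_m)$ is the full relation from $1$ to
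$1^m$. By Lemma \ref{l:lower}, $e_\pi$ is built from these relations and
identities by tensor and composition, so it is surjective. The diagonal
therefore has the same image as $\iota_\cN\circ\mpt(\cN)$, which is nonempty.
\end{proof}

\section{Conclusion and Future Work}

A focused proof preserves multipoints because, after unfolding, the wires that
carry them form an acyclic network. The feedback in the rest of the proof never
has to be evaluated, so no uniformity principle is required. We leave two
questions.

(1) Does Lemma \ref{l:upper} extend to the additive connectives or to the
structural rules of polarized linear logic?

(2) The positive maps of \cite[\S4.3]{HS} are defined by commuting squares.
Does one obtain a polarized category if they are defined by one-way
factorizations instead?

\appendix
\section{Appendix: Remarks on the Folding of Dual Formulas}

In \cite{HS} the wire of $\dn$ is written to the left of its argument and the
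wire of $\up$ to the right. Yet axioms and cuts are interpreted by $s_{U,U}$,
and the axiom case of the theorem uses that dual formulas have the same
multipoint. Taken literally, these conventions conflict. In \Rel{} the axiom
$\vdash\dn X^\perp,\up X$ would send the point $2n_\alpha$ to $2n_\alpha$,
while $\mpt(\up X)$ would be $2n_\alpha+1$. There are two ways to reconcile
them, and our proof covers both.

\smallskip\noindent{\bf (i)} Fold dual formulas alike, as we did. Any foldings
satisfying (\ref{fold}) will do.

\smallskip\noindent{\bf (ii)} Keep arbitrary foldings with $K_AJ_A=\Id$, and
let axioms and cuts match the unfolded wires by De Morgan duality. That is,
put $\Mean\pi=J_{\Delta,\Gamma}\Mean\pi^\dagger K_{\Delta,\Gamma}$ for every
$\pi$, and $\sigma=J_\Delta\sigma^\dagger K_\Delta$. Sliding $J_\Delta$ around
the trace gives $G_\pi=J_\Gamma E_\pi K_\Gamma$, and hence Lemma
\ref{l:unfold}. Lemmas \ref{l:lower} and \ref{l:upper} do not involve the
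foldings, so Theorem \ref{t:main} and Proposition \ref{p:converse} follow as
before.

\end{document}
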